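\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\extp}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\IF}{IF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
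\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\setlist[enumerate]{label=\roman*)}

\begin{document}

\title[A Lefschetz theorem for spaces of foliations]{A Lefschetz theorem for spaces of foliations on cominuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study foliations of arbitrary degree and codimension on a smooth complete intersection $Y$ in a cominuscule Grassmannian $X$. When the dimension is large compared with the degree and the codimensions involved, we show that every foliation on $Y$ is the restriction of a foliation of the same degree on $X$, and that restriction is a bijection between the irreducible components of the two spaces of foliations. Nothing is assumed about the singularities of the foliation or the degrees of the equations of $Y$. We also show that the components stabilize along each classical series of cominuscule Grassmannians. The main tool is a transfer theorem: an algebraic differential system in twisted forms can be solved on $X$ if it can be solved on a general sub-Grassmannian of bounded size.
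\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold whose Picard group is generated by an ample line bundle $\cO_X(1)$. A foliation of codimension $p$ and degree $l-p-1$ on $X$ is given by an integrable section of $\Omega^p_X(l)$ without zeros in codimension one, up to a scalar. We write
\[
\IF_p(X,l)\subset H^0(\Omega^p_X(l))
\]
for the affine cone of integrable forms, and $\Fol_p(X,l)$ for the space of foliations, which is open in its projectivization. Both are given their reduced structure.

The irreducible components of these spaces are understood only in very low degree. For $p=1$ and $X=\PP^n$, $n\ge3$, there is one component in degree zero, there are two in degree one \cite{Jo}, six in degree two \cite{CLN} and at least $24$ in degree three \cite{CLP}. For other manifolds it is natural to look for a comparison with an ambient space, and to ask whether foliations extend to it \cite{Ce}.

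In degree zero this was studied by Araujo, Corr\^ea and Massarenti \cite{ACM} for complete intersections. Benedetti, Faenzi and Muniz \cite{BFM} treated several cominuscule Grassmannians $X\subset\PP(V)$. They expected the comparison with $\PP(V)$ to persist in small degree, and they pointed to hyperplane sections and other zero loci as the next problem. Degree zero is now known, set-theoretically, for all cominuscule Grassmannians \cite{BKM}; see \cite{Ku} for adjoint varieties. In degree one, extension holds for hypersurfaces of dimension at least three other than $Q^3$, and for many complete intersections \cite{FKLM}. On the other hand, there is an extra component on $Q^3$ \cite{LPT} and on all Lagrangian Grassmannians \cite{BKM}. In arbitrary degree $d$, Figueira \cite{Fi} proved that codimension one foliations extend from smooth hypersurfaces of degree greater than $2d+1$. Perrella and Velazquez \cite{PV} obtained extension from ample divisors under positivity or vanishing hypotheses, together with a condition on the singularities. These criteria leave open the basic cases of a quadric and of a hyperplane section of a Grassmannian.

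Our purpose is to show that large dimension alone forces foliations to extend, in every degree and codimension.

\begin{MainTheorem}\label{mainA}
For all $p,c\ge1$ and $l\ge0$ there is an integer $N$ with the following property. Let $X$ be a cominuscule Grassmannian of dimension at least $N$, and let $Y\subset X$ be a smooth complete intersection of $c$ hypersurfaces of any degrees. Then:
\begin{enumerate}
\item\label{A-i} The restriction map $\IF_p(X,l)\to\IF_p(Y,l)$ is surjective. In particular, every foliation in $\Fol_p(Y,l)$ is the restriction of a foliation in $\Fol_p(X,l)$.
\item\label{A-ii} Restriction induces a bijection between the irreducible components of $\Fol_p(X,l)$ and those of $\Fol_p(Y,l)$.
\end{enumerate}
\end{MainTheorem}

The bijection sends a component to the closure of its image. For $X=\PP^n$, the theorem gives the comparison sought in \cite{BFM}, at the level of components, in every degree for quadrics of large dimension. Combined with \cite{CLN}, it shows that $\Fol_1(Y,4)$ has exactly six components for every smooth complete intersection $Y\subset\PP^n$ of given codimension and large dimension. We prove the same statements for zero loci of a fixed homogeneous bundle on $G(k,n)$, with $k$ fixed and $n$ large (Theorem \ref{thm:zero}). This includes the isotropic Grassmannians $IG(k,n)$ and $OG(k,n)$, and smooth Fano schemes of the expected dimension.

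The Lagrangian example shows that $\PP(V)$ does not always account for the foliations of a cominuscule Grassmannian, however large. The next result says that a small member of the same series does.

\begin{MainTheorem}\label{mainB}
Fix $p\ge1$ and $l\ge0$. For every sufficiently large $s$, restriction induces a bijection between the irreducible components of $\Fol_p(X,l)$ and those of $\Fol_p(X',l)$ in the following cases:
\begin{enumerate}
\item $X=G(a,a+b)$ and $X'=G(a',a'+b')$, where $a'=\min(a,s)$ and $b'=\min(b,s)$;
\item $X=IG(n,2n)$ and $X'=IG(s,2s)$, where $n\ge s$;
\item $X=OG(n,2n)$ and $X'=OG(s,2s)$, where $n\ge s$.
\end{enumerate}
\end{MainTheorem}

Together with Theorem \ref{mainA} for quadrics, this bounds the number of components of $\Fol_p(X,l)$, over all cominuscule Grassmannians, in terms of $p$ and $l$. None of our bounds is effective.

The proof of Theorem \ref{mainA} has two ingredients. The first is the principle of Ananyan and Hochster \cite{AH}, in the form given by Erman, Sam and Snowden \cite{ESS}: the equations of a very smooth affine cone behave like independent variables. We adapt it to equivariant differential forms. This is enough for $G(k,n)$ with $k$ fixed. It does not apply directly when the rank grows, since Pl\"ucker coordinates are then polynomials of unbounded degree.

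The second ingredient removes this difficulty. Theorem \ref{thm:transfer} says that the solvability of a system of equations in twisted forms is decided on a general sub-Grassmannian of bounded size, in the spirit of the Babylonian tower theorem \cite{BV}. It rests on a noetherianity statement and on a constructibility statement. For polynomial functors these are due to Draisma \cite{Dr} and to Bik, Draisma, Eggermont and Snowden \cite{BDES}. For the infinite wedge and half-spin representations, which correspond to sections of $\cO(1)$, noetherianity results were obtained in \cite{DE,Ne,CDEST}. We reduce to polynomial functors by a prolongation argument, modelled on Ritt's basis theorem \cite{Ri} and on generic involutivity \cite{Ma}.

Section \ref{sec:forms} collects what we need about restriction of forms. In Section \ref{sec:transfer} we prove the transfer theorem and deduce Theorem \ref{mainB}. Section \ref{sec:grass} treats zero loci in $G(k,n)$, and Section \ref{sec:comin} contains the proof of Theorem \ref{mainA}. Some open problems are listed in Section \ref{sec:further}. Two algebraic lemmas are proved in the Appendix.

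\section{Integrable forms under restriction}\label{sec:forms}

A $p$-form $\omega$ on a manifold is \emph{integrable} if
\[
(\iota_\xi\omega)\wedge\omega=0\quad\text{and}\quad(\iota_\xi\omega)\wedge d\omega=0
\]
for all local $(p-1)$-vector fields $\xi$. Equivalently \cite{Me}, away from its zeros $\omega$ is locally a product $\theta_1\wedge\dots\wedge\theta_p$ of $1$-forms with $d\theta_i\wedge\omega=0$. This property is preserved under multiplication by functions, so it makes sense for twisted forms. Applying the coproduct $\Omega^p\to\Omega^{p-1}\otimes\Omega^1$ to $\omega$, and multiplying the second factor by $\omega$ and by $d\omega$, gives a tensor
\[
\Psi(\omega)\in\Omega^{p-1}\otimes(\Omega^{p+1}\oplus\Omega^{p+2})
\]
which vanishes exactly when $\omega$ is integrable. It is defined for K\"ahler forms on any scheme and commutes with pullbacks.

\begin{Notation}
When $p$ and $l$ are fixed we write $\IF(X)=\IF_p(X,l)$. We let $\Delta(X)\subset\IF(X)$ be the closed set of forms that vanish along some divisor, zero included. We let $\nu(X)$ be the number of components of $\IF(X)$ not contained in $\Delta(X)$, that is, the number of components of $\Fol_p(X,l)$.
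\end{Notation}

\begin{Lemma}\label{lem:count}
Let $r\colon\IF(X)\to\IF(X')$ be a surjective morphism with $r(\Delta(X))\subset\Delta(X')$. Then $\nu(X)\ge\nu(X')$. If equality holds, $r$ induces a bijection between the components of the two spaces of foliations.
\end{Lemma}

\begin{proof}
A component of $\IF(X')$ not contained in $\Delta(X')$ equals $\overline{r(C)}$ for some component $C$ of $\IF(X)$, and $C\not\subset\Delta(X)$. Different components require different $C$. In case of equality every $C\not\subset\Delta(X)$ is used.
\end{proof}

If $\Pic(X)$ is generated by $\cO_X(1)$, restriction to a submanifold of positive dimension always preserves $\Delta$, since nonzero effective divisors are ample.

The cominuscule Grassmannians are the ordinary Grassmannians, the quadrics, the Lagrangian Grassmannians $IG(n,2n)$, the spinor varieties $OG(n,2n)$, and two exceptional varieties. On each of them $\Omega^1_X(2)$ is irreducible and globally generated \cite[\S3.1]{BFM}. Hence for $m\ge2a$ the bundle $\Omega^a_X(m)$ is a sum of irreducible bundles with dominant weights. The theorems of Borel--Weil--Bott and Kodaira--Nakano give
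\begin{equation}\label{eq:van}
H^q(\Omega^a_X(m))=0\quad\text{if } q\ge1,\ m\ge2a,\quad\text{or if } m<0,\ a+q<\dim X.
\end{equation}

\begin{Lemma}\label{lem:coh}
Let $X$ be a cominuscule Grassmannian with $\dim X>2p+2c$. Let $Y\subset X$ be a smooth complete intersection, with equations $h_1,\dots,h_c$ of degrees $e_1,\dots,e_c$.
\begin{enumerate}
\item\label{coh-i} There is an integer $t$, with $l\le t\le l+2p(c+1)^{p+c}$, such that $H^0(\Omega^p_X(t))\to H^0(\Omega^p_Y(t))$ is surjective.
\item\label{coh-ii} For any $t$, the scheme $Y'$ defined by the $h_i$ with $e_i\le t$ is integral, and its singular locus has dimension less than $c$. A section of $\Omega^p_X(t)$ that restricts to zero on $Y$ restricts to zero on the smooth locus of $Y'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $L=\bigoplus\cO_X(-e_i)$. The sheaf $\Omega^p_Y$ is resolved by the sheaves $S^aL\otimes\Omega_X^{p-a}|_Y$, $0\le a\le p$, and each of these is resolved by a Koszul complex. So for \ref{coh-i} it suffices that $H^q(\Omega^a_X(t-e))=0$ whenever $a\le p$, $1\le q\le p+c$, and $e$ is a sum of at most $p+c$ of the $e_i$, repetitions allowed. By \eqref{eq:van} this holds unless $0\le t-e<2p$ for some such $e$. At most $2p(c+1)^{p+c}$ values of $t$ are excluded.

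For \ref{coh-ii}, note that $Y$ is connected, that it meets every component of $Y'$, and that $Y'$ is smooth along $Y$. So the complete intersection $Y'$ is integral. Its singular locus misses an intersection of at most $c$ ample divisors, which gives the bound on its dimension.

Now filter $\Omega^p_{Y'}(t)$ by the powers of the ideal of $Y$, and refine the filtration using the conormal sequence. The first graded piece is $\Omega^p_Y(t)$. The conormal bundle of $Y$ in $Y'$ is a sum of line bundles $\cO_Y(-e_i)$ with $e_i>t$. So all other pieces are sums of sheaves $\Omega^a_Y(m)$ with $m<0$ and $a\le p<\dim Y$, and these have no sections by Kodaira--Nakano. Our form therefore vanishes to infinite order along $Y$, hence on the smooth locus of $Y'$.
\end{proof}

\section{Systems of equations on cominuscule Grassmannians}\label{sec:transfer}

\subsection{Matrix charts and the transfer theorem}
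Let $X_n$, $n\ge2$, run through one of the three series
\[
G(n,2n),\qquad IG(n,2n),\qquad OG(n,2n).
\]
Its big cell $J_n$ is the space of all, of symmetric, or of skew-symmetric $n\times n$ matrices. The space $H^0(\cO_{X_n}(1))$ is spanned by the minors in the first two cases and by the principal Pfaffians in the third. These include the empty one $x_0=1$, which defines the irreducible divisor $X_n\setminus J_n$. The same description holds for $G(a,a+b)$, with big cell $J_{a,b}=\Mat_{a\times b}$.

We trivialize $\cO(1)$ on the big cell by $x_0$. A section of $\Omega^p(l)$ is then a polynomial form with a pole of order at most $l$ along $x_0=0$, and we say that this form has \emph{twist} $l$. By projective normality, the space $R_l(n)$ of functions of twist $l$ is spanned by the products of $l$ minors, respectively Pfaffians. Translations of $J_n$ extend to automorphisms of $X_n$, so the coefficients of a form of twist $l$ lie in $R_l(n)$.

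We call a map $\alpha\colon J_s\to J_n$ \emph{admissible} if
\[
\alpha(z)=y+\varphi z\varphi^{T},\qquad y\in J_n,\quad\varphi\in\Mat_{n\times s}.
\]
Examples are the standard inclusions and the projections to an upper left corner. Expanding minors or Pfaffians shows that $\alpha^*R_1(n)\subset R_1(s)$. Thus $\alpha$ is given by a system of hyperplane sections of $X_s$. Unless $\alpha$ is constant this system has no fixed component, as $\cO(1)$ generates $\Pic(X_s)$. It follows that $\alpha^*$ sends forms of twist $l$ to forms of twist $l$. The same holds for the standard inclusions and projections between the spaces $J_{a,b}$.

Let $\cV(n)$ and $\cW(n)$ be finite direct sums of spaces $H^0(\Omega^{p_i}_{X_n}(l_i))$, with $p_i,l_i\ge0$ independent of $n$. A \emph{system} is a sequence of closed subsets $\cZ(n)\subset\cV(n)\times\cW(n)$ which is stable under pullback by all admissible maps. We say that $v\in\cV(n)$ is \emph{solvable} if $(v,w)\in\cZ(n)$ for some $w$. The integrability condition defines a system, and so does any identity built from sums, wedge products and $d$.

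\begin{Theorem}\label{thm:transfer}
Let $\cZ$ be a system.
\begin{enumerate}
\item\label{T-i} The number of irreducible components of $\cZ(n)$ is bounded independently of $n$.
\item\label{T-ii} Every sufficiently large $s$ has the following property. For all $n$ and all $v\in\cV(n)$, there is a dense open set of admissible maps $\alpha\colon J_s\to J_n$ for which $v$ is solvable if and only if $\alpha^*v$ is solvable.
\end{enumerate}
\end{Theorem}

\subsection{The ring of Taylor coefficients}
Enlarging $\cV$ and $\cW$, we may assume that each has the form $R_l(n)\otimes F(\CC^n)^\vee$, with the same $l\ge1$, where $F$ is a finite direct sum of tensor powers.

Put $\CC^\infty=\bigcup\CC^n$, $J=\bigcup J_n$ and $\GL=\bigcup\GL_n$. A \emph{polynomial representation} of $\GL$ is a direct sum of Schur functors applied to $\CC^\infty$. Every linear endomorphism of $\CC^\infty$ acts on it and preserves its subrepresentations.

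We regard $\Sym J$ as the algebra of differential operators with constant coefficients, paired with polynomials by $\langle u,f\rangle=(uf)(0)$. Then $\Lambda=\varinjlim R_l(n)^\vee$ is a graded quotient algebra of $\Sym J$.

\begin{Lemma}\label{lem:ext}
There are a finite dimensional space $W$ and a $\GL$-equivariant embedding of $\Lambda$ into the even part of $E=\extp(\CC^\infty\otimes W)$, which admits a $\Lambda$-linear retraction $E\to\Lambda$.
\end{Lemma}

\begin{proof}
For the first two series, let $E$ have generators $\xi_{ia},\zeta_{ia}$, with $i\ge1$ and $1\le a\le l$. For the third use only the $\xi_{ia}$. Define a homomorphism $\theta\colon\Sym J\to E$ by
\[
\theta(y)=\sum_{a}\sum_{i,k}y_{ik}\,\xi_{ia}\zeta_{ka},\qquad\text{respectively}\qquad
\theta(y)=\sum_a\sum_{i<k}y_{ik}\,\xi_{ia}\xi_{ka}.
\]
For a linear form $\lambda$ on $E$, the function $f_\lambda(y)=\lambda(\exp\theta(y))$ satisfies $\langle u,f_\lambda\rangle=\lambda(\theta(u))$. The nonzero coefficients of $\exp\theta(y)$ are, up to sign, the products of $l$ minors, respectively Pfaffians, of $y$. So the restrictions of the $f_\lambda$ to $J_n$ fill $R_l(n)$, and the image of $\theta$ is $\Lambda$.

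By the first fundamental theorem of invariant theory \cite{Ho}, this image is the algebra of invariants in $E$ of $\GL_l$, $\mathrm{Sp}_{2l}$ or $\mathrm O_l$, according to the series. The Reynolds operator is the required retraction.
\end{proof}

Set $M'=\varinjlim\cV(n)^\vee$ and $M=\varinjlim\cW(n)^\vee=\Lambda\otimes F$, where $F=F(\CC^\infty)$. The graded pieces $M_t=\Lambda_t\otimes F$ are polynomial representations of finite length. The ring
\[
\cA=\Sym(M'\oplus M)
\]
is the union of the coordinate rings $\cA(n)$ of $\cV(n)\times\cW(n)$. The admissible automorphisms of $J_n$ form a connected algebraic group $\Gamma_n$, and $\Gamma=\bigcup\Gamma_n$ acts on $\cA$. The infinitesimal translation by $y\in J$ is the derivation $D_y$ of $\cA$ which extends multiplication by $y$ on $M'\oplus M$.

A \emph{point} of a $\CC$-algebra means a homomorphism to $\CC$. An element $v\in\cV(n)$, pulled back by the projections $J_{n'}\to J_n$ for all $n'\ge n$, defines a point of $\Sym M'$. We call such points \emph{finite}.

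The key step is that a $\Gamma$-stable prime imposes, generically, only finitely many orders of conditions on the Taylor coefficients of the unknowns. Put $\cA_t=\Sym(M'\oplus M_{\le t})$.

\begin{Proposition}\label{prop:prolong}
Let $P\subset\cA$ be a $\Gamma$-stable prime. Write $P_t=P\cap\cA_t$, $B_t=\cA_t/P_t$ and $B=\cA/P$. There are $t_0$ and $h\in\cA_{t_0}\setminus P$ such that, if $S$ is the multiplicative set generated by the images of $h$ under the permutation matrices in $\GL$, then:
\begin{enumerate}
\item\label{P-i} $S^{-1}P$ is generated by the $\Gamma$-translates of $P_{t_0}$;
\item\label{P-ii} every point of $S^{-1}B_{t_0}$ extends to $S^{-1}B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $f\in P_t$ define the \emph{symbol}
\[
\sigma_t(f)=\sum_x\frac{\partial f}{\partial x}\otimes x\ \in B_t\otimes M_t,
\]
where $x$ runs through a basis of $M_t$. The element $D_yf\in P_{t+1}$ has degree at most one in the variables $M_{t+1}$, and
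\begin{equation}\label{eq:symb}
\sigma_{t+1}(D_yf)=y\,\sigma_t(f).
\end{equation}
So the $B$-span $N$ of all symbols is a graded $\GL$-stable $B\otimes\Lambda$-submodule of $B\otimes M$.

\medskip\noindent\emph{Step 1: the module of symbols.}
Consider $EN\subset B\otimes E\otimes F$. We use a Gr\"obner basis up to symmetry, as in \cite{Co}. A monomial of $E\otimes(\CC^\infty)^{\otimes k}$ is described by a finite subset of $\NN\times I$, where $I$ is the disjoint union of a basis of $W$ and the set of $k$ tensor slots. Each slot occurs exactly once. Order $\NN\times I$ lexicographically. Order the monomials of $E\otimes F$ first by the summand of $F$, and then by declaring larger the subset that contains the largest element of the symmetric difference. This is a well-order. It is preserved by increasing maps $\NN\to\NN$, and by multiplication by monomials of $E$ when the products are nonzero.

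A monomial is also a word whose letters are subsets of $I$. By Higman's lemma \cite{Hi}, every set of words in a finite alphabet has finitely many minimal elements for the subsequence order. Hence there are $g_1,\dots,g_r\in EN$ with the following property: every leading monomial of an element of $EN$ is obtained from that of some $g_i$ by applying an increasing map and multiplying by a monomial of $E$. On any given element, an increasing map acts as a permutation matrix.

Choose $t_0$ so that the $g_i$ lie in $EN^0$, where $N^0$ is the $B_{t_0}\otimes\Lambda$-span of the symbols of order at most $t_0$. Let $h$ lift the product of their leading coefficients. By division, the monomials which are not leading monomials of $EN$ form a basis of both
\[
S^{-1}\bigl((B_{t_0}\otimes E\otimes F)/EN^0\bigr)\quad\text{and}\quad S^{-1}\bigl((B\otimes E\otimes F)/EN\bigr),
\]
over $S^{-1}B_{t_0}$ and $S^{-1}B$ respectively. Applying the retraction of Lemma \ref{lem:ext}, we find that
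\begin{equation}\label{eq:N}
S^{-1}N=S^{-1}B\cdot N^0,
\end{equation}
and that $S^{-1}((B_{t_0}\otimes M)/N^0)$ is a direct summand of a free $S^{-1}B_{t_0}$-module.

\medskip\noindent\emph{Step 2: prolongation.}
Fix $t>t_0$ and put $C=S^{-1}B_{t-1}$. By Step 1,
\[
C\otimes M_t=C\cdot N^0_t\oplus Q
\]
for a projective $C$-module $Q$. Let $L\subset C\oplus(C\otimes M_t)$ be the $C$-span of the images of the elements $D_{y_1}\cdots D_{y_{t-t_0}}f$, with $f\in P_{t_0}$. By \eqref{eq:symb}, $L$ projects onto $C\cdot N^0_t$. Moreover $L\cap C=0$, because $L$ maps to zero in $S^{-1}B_t$ while $C$ injects. So $(C\otimes\Sym M_t)/(L)\cong\Sym_CQ$.

We claim that the surjection $\Sym_CQ\to S^{-1}B_t$ is injective. Suppose that $f\ne0$ is an element of minimal degree in its kernel. Up to a factor in $S$, it comes from $P_t$. By \eqref{eq:N}, its differential over $C$, evaluated in $S^{-1}B$, lies in $S^{-1}B\cdot N^0_t$. It also lies in the complement $S^{-1}B\otimes_CQ$, so it is zero. Therefore the derivative of $f$ along any $\lambda\in\Hom_C(Q,C)$ lies in the kernel, and vanishes by minimality. Since $Q$ is projective, Euler's formula gives $f\in C$. This is impossible, and the claim follows.

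Thus $S^{-1}B_t$ is a symmetric algebra over $S^{-1}B_{t-1}$, and $S^{-1}P_t$ is generated by $P_{t-1}$ and by derivatives of elements of $P_{t_0}$. Derivatives are linear combinations of $\Gamma$-translates, so both assertions follow by induction on $t$.
\end{proof}

\subsection{Noetherianity and constructibility}
For $\Phi\subset\cA$, let $\{\Phi\}$ be the smallest radical $\Gamma$-stable ideal containing $\Phi$. We say that it is \emph{finitely generated} if $\Phi$ can be taken finite. We have
\begin{equation}\label{eq:prod}
\{\Phi\}\cap\{\Phi'\}=\{\Phi\Phi'\}.
\end{equation}
Indeed, if $I$ is radical and $\Gamma$-stable, the minimal primes of $I\cap\cA(n)$ are stable under the connected group $\Gamma_n$. So $fg\in I$ implies $(\gamma f)(\gamma'g)\in I$ for all $\gamma,\gamma'\in\Gamma$.

We use Draisma's theorem \cite{Dr}: if $U$ is a polynomial representation of finite length, the radical $\GL$-stable ideals of $\Sym U$ satisfy the ascending chain condition.

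\begin{Lemma}\label{lem:noeth}
The radical $\Gamma$-stable ideals of $\cA$ satisfy the ascending chain condition. Each of them is a finite intersection of $\Gamma$-stable primes.
\end{Lemma}

\begin{proof}
The statement does not involve the splitting $M'\oplus M$, so we may take $M'=0$. If the chain condition fails, Zorn's lemma gives a radical $\Gamma$-stable ideal $P$ that is maximal among those which are not finitely generated. For each $f\notin P$ we then have $\{P,f\}=\{\Phi,f\}$ for all large enough finite sets $\Phi\subset P$. If $fg\in P$ with $f,g\notin P$, then \eqref{eq:prod} gives $P=\{\Phi,fg\}$. So $P$ is prime.

Take $t_0$ and $h$ from Proposition \ref{prop:prolong}. By Draisma's theorem there is a finite set $\Phi\subset P$ with $P_{t_0}\subset\{\Phi\}$, and we may also assume $\{P,h\}=\{\Phi,h\}$. By item \ref{P-i} of that proposition and \eqref{eq:prod}, we have $hP\subset\{\Phi\}$. Then $P=P\cap\{\Phi,h\}\subset\{\Phi\}$, a contradiction.

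If a radical $\Gamma$-stable ideal $I$ contains $fg$, then $I=\{I,f\}\cap\{I,g\}$. The second assertion follows by noetherian induction.
\end{proof}

\begin{Proposition}\label{prop:lift}
Let $P\subset\cA$ be a $\Gamma$-stable prime and put $P'=P\cap\Sym M'$. There is $b\in\Sym M'\setminus P'$ such that every finite point which kills $P'$, but not all of $\Gamma b$, extends to a point of $\cA/P$.
\end{Proposition}

\begin{proof}
Take $t_0$, $h$ and $S$ from Proposition \ref{prop:prolong}. The domain $B_{t_0}$ is generated over $\Sym M'/P'$ by a polynomial representation of finite length. Let $b$ be given by Lemma \ref{lem:chev}, applied to this extension and to $h$.

Let $v$ be a point as in the statement. After acting by $\Gamma$ we have $v(b)\ne0$, so $v$ extends to a point $w$ of $B_{t_0}$ with $w(h)\neq0$. Choose $n$ such that $h\in\cA(n)$ and $v$ comes from $\cV(n)$.

For a linear map $\varphi\colon\CC^\infty\to\CC^n\subset\CC^\infty$, the composite $w\circ\varphi$ is again a point of $B_{t_0}$. If $\tau$ is a permutation matrix, $w(\varphi\tau h)$ is a polynomial in finitely many entries of $\varphi$. It is not the zero polynomial, since $\varphi\tau$ can be the identity on $\CC^n$. There are countably many $\tau$. So we can choose $\varphi$, with image $\CC^n$, at which none of these polynomials vanishes.

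Then $w\circ\varphi$ is a point of $S^{-1}B_{t_0}$, and it extends to a point $z$ of $\cA/P$. Choose an endomorphism $\varphi'$ of $\CC^\infty$ such that $\varphi\varphi'$ is the standard projection onto $\CC^n$. The point $z\circ\varphi'$ extends $v\circ\varphi\varphi'=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The restriction $\cZ(n+1)\to\cZ(n)$ is surjective, because pullback by the projection is a section. So there is a radical $\Gamma$-stable ideal $I\subset\cA$ such that $I\cap\cA(n)$ is the ideal of $\cZ(n)$ for all $n$. By Lemma \ref{lem:noeth} it is a finite intersection of primes, which proves \ref{T-i}.

An element $v\in\cV(n)$ is solvable exactly when the corresponding finite point extends to $\cA/I$. We claim that there are finitely many pairs $(P'_i,b_i)$ such that this happens if and only if, for some $i$, the point $v$ kills $P'_i$ but not all of $\Gamma b_i$. We prove the claim for all radical $\Gamma$-stable ideals, by noetherian induction. It suffices to treat a prime $P$. In that case take the pair $(P',b)$ of Proposition \ref{prop:lift}, together with the pairs attached to the strictly larger ideal $\{P,b\}$.

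By Lemma \ref{lem:noeth}, applied to $\Sym M'$, each $P'_i$ is finitely generated. Hence there is a finite set $\Phi\subset\Sym M'$ such that the solvability of $v$ depends only on which orbits $\Gamma f$, $f\in\Phi$, are killed by $v$.

Let $s$ be so large that $\Phi$ consists of functions on $\cV(s)$. Every admissible map $J_s\to J_n$ is the composite of an inclusion, an admissible automorphism and a projection. So $v$ kills $\Gamma f$ if and only if $f(\alpha^*v)=0$ for all admissible $\alpha\colon J_s\to J_n$. If it does, so does every $\alpha^*v$. If it does not, then $f(\alpha^*v)\ne0$ for $\alpha$ in a dense open set. Thus $v$ and a general $\alpha^*v$ kill the same orbits, which proves \ref{T-ii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
For a standard inclusion $X'\subset X$, the restriction $\IF(X)\to\IF(X')$ is surjective, again because the projection gives a section. By Lemma \ref{lem:count}, $\nu(X_n)$ is nondecreasing in $n$, and $\nu(G(a,a+b))$ is nondecreasing in $a$ and in $b$. These numbers are bounded, by Theorem \ref{thm:transfer}.\ref{T-i} applied to the system $\IF(X_n)$.

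So $\nu(X_n)$ is eventually constant. For ordinary Grassmannians, only finitely many of the sets $\{(a,b):\nu(G(a,a+b))\ge k\}$, $k\ge0$, are nonempty, and each has finitely many minimal elements. If $s$ exceeds all their coordinates, then $\nu(G(a,a+b))=\nu(G(a',a'+b'))$. We conclude by Lemma \ref{lem:count}.
\end{proof}

\section{Foliations on zero loci in \texorpdfstring{$G(k,n)$}{G(k,n)}}\label{sec:grass}

Here $G(k,n)$ is the Grassmannian of $k$-dimensional quotients of $\CC^n$, with tautological quotient bundle $\mathcal Q$. Let $\cE$ be a direct sum of Schur functors of $\mathcal Q$ of positive degrees, for instance a sum of ample line bundles.

\begin{Theorem}\label{thm:zero}
Let $Y\subset G(k,n)$ be the zero scheme of a section of $\cE$, and assume that it is smooth of codimension $c=\operatorname{rk}\cE$.
\begin{enumerate}
\item\label{Z-i} If $n$ is large in terms of $k,c,p,l$, then $\IF_p(G(k,n),l)\to\IF_p(Y,l)$ is surjective.
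\item\label{Z-ii} If $n$ is large in terms of $k,\cE,p,l$, then restriction induces a bijection between the components of $\Fol_p(G(k,n),l)$ and those of $\Fol_p(Y,l)$.
\end{enumerate}
\end{Theorem}

We deduce this from an affine statement, which is also needed in the next section. Fix a connected reductive group $H$, a character $\chi$, and a central one-parameter subgroup. Fix also a finite list of irreducible representations of $H$ on which this subgroup acts with positive weights. Let $T$ be a finite direct sum of representations from the list. The central subgroup grades polynomial forms on $T$ by \emph{weight}, and $d$ preserves weights. We call a form $\omega$ \emph{$\chi$-basic} if $g^*\omega=\chi(g)\omega$ for all $g\in H$ and $\iota_\xi\omega=0$ for all $\xi\in\operatorname{Lie}H$.

\begin{Proposition}\label{prop:affine}
There is an integer $\kappa$, depending only on the fixed data and on $p$ and $c$, with the following property. Let $U\subset\CC[T]$ be an $H$-stable space of dimension $c$, consisting of polynomials that vanish at $0$, and let $Z$ be its zero scheme. Let $\Sigma\ni0$ be a closed $H$-stable subset of $T$, of codimension at least $\kappa$, such that $Z\setminus\Sigma$ is smooth of codimension $c$. Then every integrable $\chi$-basic $p$-form $\omega$ on $Z\setminus\Sigma$ is the restriction of an integrable $\chi$-basic form on $T$.
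\end{Proposition}

\begin{proof}
We may assume $\omega\ne0$. Let $m$ be its weight, which is determined by $\chi$. We argue by induction on $c$, the case $c=0$ being Hartogs' theorem.

\medskip\noindent\emph{Step 1: K\"ahler forms.}
Assume $\kappa\ge c+2p+3$. Then $Z$ is a complete intersection. The complex
\[
0\to S^aU\otimes\cO_Z\to\dots\to U\otimes\Omega_T^{a-1}|_Z\to\Omega^a_T|_Z
\]
has cokernel $\Omega^a_Z$ and is a locally split resolution of it off $\Sigma$. If $a+b\le2p+1$, the acyclicity lemma \cite{PS} shows that the tensor product of two such complexes is a free resolution of $\Omega^a_Z\otimes\Omega^b_Z$ of length $a+b$. By the Auslander--Buchsbaum formula this module has depth at least two along $\Sigma$. So its sections over $Z\setminus\Sigma$ extend uniquely to $Z$. In particular $\omega$ is a $\chi$-basic K\"ahler form on $Z$, and $\Psi(\omega)=0$.

Let $Z'$ be defined by the part of $U$ of weight at most $2m$. The above modules for $Z$ and for $Z'$ agree in weights at most $2m$. So $\omega$ lifts to a $\chi$-basic form on $Z'$ killed by $\Psi$. The locus in $Z'$ where its equations have dependent differentials is a cone that meets $Z$ inside $\Sigma$, so it has codimension at least $\kappa-c$ in $T$. By induction on $c$, we may therefore assume that all weights of $U$ are at most $2m$.

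\medskip\noindent\emph{Step 2: a decomposition of bounded weight.}
Let $h_1,\dots,h_c$ be a homogeneous basis of $U$, and let the $x_i$ be homogeneous linear coordinates on $T$. The vector fields
\[
f\longmapsto\det\frac{\partial(f,h_1,\dots,h_c)}{\partial(x_{i_0},\dots,x_{i_c})}
\]
are homogeneous of bounded weight, kill $U$, and span the tangent spaces of $Z\setminus\Sigma$. Choose $p$ of them such that $u=\omega(\xi_1,\dots,\xi_p)\ne0$. Let $\theta_i$ be the $1$-form obtained by leaving the $i$-th argument free. By integrability and Step 1,
\begin{equation}\label{eq:dec}
u^{p-1}\omega=\theta_1\wedge\dots\wedge\theta_p,\qquad d\theta_i\wedge\omega=0
\end{equation}
as K\"ahler forms on $Z$. The weights of $u$ and the $\theta_i$ are bounded independently of $T$ and $U$.

\medskip\noindent\emph{Step 3: passing to an ultraproduct.}
Suppose that there is a sequence of counterexamples $(T_n,U_n,\Sigma_n,\omega_n)$ in which the codimension of $\Sigma_n$ tends to infinity. Fix a nonprincipal ultrafilter, and let $K$ be the corresponding ultrapower of $\CC$. Let $\fB$ be the direct sum, over all weights, of the ultraproducts of the spaces of polynomial forms of that weight on $T_n$. It is a graded-commutative $K$-algebra, on which $d$, $H$ and the contractions $\iota_\xi$, $\xi\in\operatorname{Lie}H$, act. Write $\fB^a$ for its $a$-forms and $\fB_+$ for its part of positive weight.

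A nonzero form of positive weight on $T_n$ has a nonzero partial derivative with respect to some $x_i$ or $dx_i$. Ultraproducts of these derivations show that Lemma \ref{lem:free} applies. So $\fB$ is freely generated by any homogeneous lift of a basis of $\fB_+/\fB_+^2$.

The ultraproduct $U$ of the $U_n$ injects into $\fB_+/\fB_+^2$. Otherwise there would be an integer $r$ such that, for almost all $n$, some nonzero $h\in U_n$ is a sum $\sum_{i=1}^ra_ib_i$ with $a_i,b_i$ of positive weight. Then $dh$ vanishes on $Z_n\cap\{a_i=b_i=0\text{ for all }i\}$. This set has codimension at most $c+2r$ and must lie in $\Sigma_n$, which is absurd.

In each weight only finitely many irreducible representations of $H$ occur, independently of $n$. So $\fB^0$ is a semisimple $H$-module, and we can choose an $H$-stable $K$-subspace $V$ with
\[
\fB^0_+=(\fB^0_+)^2\oplus U\oplus V.
\]
Choose a graded subspace $W\subset\fB^1$ lifting a complement of $d(U\oplus V)$ in the $1$-forms of $\fB_+/\fB_+^2$. Cartan's formula for the Euler vector field shows that $d$ is exact on $\fB_+/\fB_+^2$. Hence $\fB$ is freely generated by bases of
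\[
U,\quad dU,\quad V,\quad dV,\quad W,\quad dW,
\]
together with some further $a$-forms with $a\ge2$.

\medskip\noindent\emph{Step 4: lifting.}
The algebra $\overline\fB=\fB/(U,dU)$ is the corresponding ultraproduct of the algebras of K\"ahler forms on $Z_n$. It is free on the remaining generators. It contains elements $\omega\ne0$, $u\ne0$ and $\theta_i$ satisfying \eqref{eq:dec}, and $\overline\fB^0=K[V]$. Write
\[
\theta_i=\theta'_i+\sum_kb_{ik}w_k,\qquad\theta_i'\in K[V]\,dV,\quad b_{ik}\in K[V],
\]
where $(w_k)$ is the basis of $W$. The product $\Theta=\theta_1\wedge\dots\wedge\theta_p=u^{p-1}\omega$ is nonzero and does not involve the generators $dw_k$. The coefficient of $dw_k$ in the equation $d\theta_i\wedge\Theta=0$ is $b_{ik}\Theta$. Since $\overline\fB$ is free over the domain $K[V]$, all $b_{ik}$ vanish. So the $\theta_i$ lie in $K[V,dV]$, and by \eqref{eq:dec} so does $\omega$.

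The subalgebra $K[V,dV]$ of $\fB$ is stable under $d$, $H$ and the $\iota_\xi$, and it maps isomorphically onto its image in $\overline\fB$. So $\omega$, $u$ and the $\theta_i$ lift to elements of $\fB$ that satisfy \eqref{eq:dec}, and the lift of $\omega$ is $\chi$-basic. As $H$ is connected, the last condition amounts to finitely many identities, indexed by a basis of $\operatorname{Lie}H$. All these identities therefore hold on $T_n$ for almost all $n$. We obtain a $\chi$-basic extension of $\omega_n$ which is integrable where $u\ne0$, hence everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $T=\Mat_{k\times n}$, $H=\GL_k$ and $\chi=\det^l$. Let $\Sigma$ be the set of matrices of rank less than $k$, which has codimension $n-k+1$. The map $T\setminus\Sigma\to G(k,n)$ is a principal $H$-bundle, so sections of $\Omega^p(l)$ correspond to $\chi$-basic forms. The components of the section defining $Y$ span a space $U$ as in Proposition \ref{prop:affine}. This proves \ref{Z-i}.

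For \ref{Z-ii}, take $s$ as in Theorem \ref{mainB}. The section is a tensor on $\CC^n$. Asking that a linear map $\CC^n\to\CC^{k+s}$ kill this tensor imposes a bounded number of homogeneous equations. The maps that are not surjective have codimension $n-k-s+1$. So for large $n$ there is a surjective solution, that is, a sub-Grassmannian $X'=G(k,k+s)$ contained in $Y$. We get surjections
\[
\IF(G(k,n))\to\IF(Y)\to\IF(X').
\]

The cone $Z$ is a complete intersection which is smooth in codimension three, so it is factorial \cite[Exp.~XI]{SGA}. Every divisor of $Y$ is thus cut out by a semi-invariant, and $\Pic(Y)$ is generated by $\cO_Y(1)$. Hence both maps preserve $\Delta$. By Theorem \ref{mainB}, $\nu(G(k,n))=\nu(X')$, and Lemma \ref{lem:count} concludes the proof.
\end{proof}

\section{Foliations on complete intersections in cominuscule spaces}\label{sec:comin}

\subsection{Extension to a small sub-Grassmannian}
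Let $X$ be $G(a,a+b)$ with $a\le b$, or $IG(n,2n)$, or $OG(n,2n)$. In the last two cases put $a=b=n$. For $s\le a$, the variety $X$ contains the member $X_s$ of the corresponding series, whose big cell $J_s$ is the upper left corner.

\begin{Proposition}\label{prop:small}
Let $s\ge2$ be even, and let $a$ be large in terms of $s,p,l,c$. Let $Y\subset X$ be a general $\Aut^0(X)$-translate of a smooth complete intersection of codimension $c$. Then for every $\omega\in\IF(Y)$ there is an element of $\IF(X_s)$ with the same restriction to $Y\cap J_s$.
\end{Proposition}

\begin{proof}
Put $j=2s$. Let $\epsilon=-1$ for spinor varieties and $\epsilon=1$ otherwise. Let $T$ be the space of triples
\[
(q,u,u')\in J_j\times\Mat_{j\times b}\times\Mat_{a\times j},
\]
on which $H=\GL_j\times\GL_j$ acts by $(gqg'^T,gu,u'g'^T)$. In the symmetric and skew-symmetric cases we impose $u'=\epsilon u^T$ and $g'=g$, so that $H=\GL_j$. Scalar matrices act with positive weights. Put $\delta=\det q$, or $\delta=\Pf q$ in the skew-symmetric case, and let $\chi_0$ be its character. Consider the $H$-invariant rational map
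\[
\psi\colon T\dashrightarrow X,\qquad\psi(q,u,u')=-u'q^{-1}u.
\]
By the Schur complement formula, $\delta$ times a minor, respectively a Pfaffian, of $\psi$ is the determinant, respectively the Pfaffian, of a bordered matrix
\[
\begin{pmatrix}q&u_K\\u'_I&0\end{pmatrix}.
\]
So $\psi$ is defined by polynomials which are semi-invariant of character $\chi_0$. Let $\Sigma$ be their common zero set. If $u$ and $u'$ have rank $j$, one of these polynomials with $|I|=|K|=j$ is nonzero. Hence $\Sigma$ has codimension at least $a-j+1$.

By Kleiman's theorem \cite{Kl}, the preimage of $Y$ in $T\setminus\Sigma$ is smooth of codimension $c$. It is defined by $c$ semi-invariants, and $\psi^*\omega$ is an integrable $\chi_0^l$-basic form on it. The group $H$ and the list of irreducible constituents of $T$ depend only on $s$ and on the series. So for large $a$, Proposition \ref{prop:affine} extends $\psi^*\omega$ to an integrable $\chi_0^l$-basic form $\omega_T$ on $T$.

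Let $T_0\subset T$ be the subspace where only the first $s$ columns of $u$ and the first $s$ rows of $u'$ may be nonzero. Fix an invertible $q_0\in J_s$, and define $\sigma_1,\sigma_2\colon J_s\to T_0\setminus\Sigma$, in blocks of size $s$, by
\begin{align*}
\sigma_1(z)&=\left(\begin{pmatrix}z&1\\\epsilon&0\end{pmatrix},\begin{pmatrix}0\\1\end{pmatrix},\begin{pmatrix}0&\epsilon\end{pmatrix}\right),&
\sigma_2(z)&=\left(\begin{pmatrix}z&0\\0&q_0\end{pmatrix},\begin{pmatrix}1\\0\end{pmatrix},\begin{pmatrix}\epsilon&0\end{pmatrix}\right).
\end{align*}
Then $\psi\sigma_1(z)=z$ and $\delta\circ\sigma_1=\pm1$. So $\omega'=\sigma_1^*(\omega_T/\delta^l)$ is an integrable polynomial form on $J_s$, with the same restriction to $Y\cap J_s$ as $\omega$. It remains to see that $\omega'$ has twist $l$.

The points of $T_0\cap\{\delta\neq0\}$ over an invertible $z\in J_s$ form one $H$-orbit. Indeed, the rows of $u'$ and the columns of $u$ have Gram matrix $-z$ for the nondegenerate pairing $q^{-1}$, and they can be completed by standard bases of the orthogonal complements. Since $\omega_T/\delta^l$ is invariant and killed by the $\iota_\xi$, it follows that it equals $\psi^*\omega'$ on $T_0$. Therefore
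\[
(\psi\sigma_2)^*\omega'=\sigma_2^*\omega_T/(\delta\circ\sigma_2)^l.
\]
Now $\psi\sigma_2(z)=-\epsilon z^{-1}$ is the chart of $X_s$ opposite to the big cell. In this chart $\delta\circ\sigma_2$ is an equation of the irreducible divisor $x_0=0$. So the pole of $\omega'$ has order at most $l$.
\end{proof}

\subsection{Extension to the ambient variety}

\begin{proof}[Proof of Theorem \ref{mainA}.\ref{A-i}]
Put $t_1=l+2p(c+1)^{p+c}$ and $m=t_1+c(t_1+1)+2(p+c)$. Given $l\le t\le t_1$, $r\le c$ and $e_1,\dots,e_r\le t$, consider the following system. The data are functions $h_1,\dots,h_r$ of twists $e_i$ and a $p$-form $\eta$ of twist $t$. The unknowns are a $p$-form $\omega'$ of twist $l$ and $(p+r)$-forms $\beta_1,\dots,\beta_r$ of twist $m$. The equations are
\begin{equation}\label{eq:system}
\Psi(\omega')=0,\qquad(\omega'-\eta)\wedge dh_1\wedge\dots\wedge dh_r=\sum_{i=1}^rh_i\beta_i.
\end{equation}
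There are finitely many such systems. Fix an even $s$ for which Theorem \ref{thm:transfer}.\ref{T-ii} holds for all of them, in the three series, and such that $\dim X_s>2p+2c$.

Let first $X$ be as in Proposition \ref{prop:small}, with $a\ge a_0$ large enough for this $s$. Let $\omega\in\IF(Y)$. There is a dense open set $G^\circ\subset\Aut^0(X)$ of elements $g$ such that $g^{-1}Y$ satisfies the conclusion of that proposition, is transverse to $X_s$, and meets $J_s$. After translating $Y$ we may assume $1\in G^\circ$.

By Lemma \ref{lem:coh}.\ref{coh-i}, for some $t$ with $l\le t\le t_1$ the form $x_0^{t-l}\omega$ extends to a form $\eta$ of twist $t$ on $X$. In the big cell, $\eta$ restricts to $\omega$ on $Y$. Let $h_1,\dots,h_r$ be the equations of $Y$ of degree at most $t$, and put $v=(h_1,\dots,h_r,\eta)$. For an ordinary Grassmannian we set $n=b$ and pull $v$ back by the projection $J_n\to J_{a,b}$. In all cases $v$ is then a datum on $J_n$ for one of our systems.

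Let $\alpha\colon J_s\to J_n$ be admissible and close to the standard inclusion in the Euclidean topology. The induced map $J_s\to X$ is the restriction of an automorphism $g\colon z\mapsto y+g_1zg_2^T$ of the big cell which is close to the identity, hence lies in $G^\circ$. Put $Y_\alpha=g^{-1}Y\cap X_s$. It is a smooth connected complete intersection in $X_s$, and it meets $J_s$. Proposition \ref{prop:small} gives $\omega'\in\IF(X_s)$ such that the form $\rho=\omega'-\alpha^*\eta$, of twist $t$, restricts to zero on $Y_\alpha$.

By Lemma \ref{lem:coh}.\ref{coh-ii}, $\rho$ restricts to zero on the smooth locus of the integral complete intersection $Y'_\alpha$ defined by $\alpha^*h_1,\dots,\alpha^*h_r$. Hence
\[
\rho\wedge\alpha^*(dh_1\wedge\dots\wedge dh_r),
\]
viewed as a section of the bundle $\Omega^{p+r}_{X_s}(m)$, vanishes on $Y'_\alpha$. Since $m-\sum e_i\ge2(p+r)$, the Koszul complex and \eqref{eq:van} express it as $\sum(\alpha^*h_i)\beta_i$, with $\beta_i$ of twist $m$.

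Thus $\alpha^*v$ is solvable for a Zariski dense set of maps $\alpha$. By Theorem \ref{thm:transfer}, $v$ is solvable. For an ordinary Grassmannian we restrict the solution to $J_{a,b}\subset J_n$. In every case we obtain $\omega'\in\IF(X)$ satisfying \eqref{eq:system}. The $dh_i$ are independent along $Y$, so $\omega'-\eta$ restricts to zero on $Y$. Hence $\omega'$ extends $\omega$.

The Grassmannians $G(a,a+b)$ with $a<a_0$, among which are the projective spaces, are covered by Theorem \ref{thm:zero}.\ref{Z-i}. If $X$ is a quadric, $Y$ is a smooth complete intersection of codimension $c+1$ in a projective space; we extend $\omega$ to that space and restrict to $X$. Only finitely many cominuscule Grassmannians remain, and we take $N$ larger than their dimensions. Finally, restriction preserves $\Delta$, so an extension of a foliation is a foliation.
\end{proof}

\subsection{Irreducible components}

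\begin{proof}[Proof of Theorem \ref{mainA}.\ref{A-ii}]
We take $N$ so large that item \ref{A-i} holds for all twists from $0$ to $l$. Suppose first that $X$ is an ordinary Grassmannian $G(a,a+b)$ with $a\le b$, a Lagrangian Grassmannian, or a spinor variety. Choose $s>c$ and $X'\subset X$ as in Theorem \ref{mainB}. Let $Y'\supset Y$ be defined by the equations of $Y$ of degree at most $l$.

We claim that, if $\dim X$ is large, some translate of $X'$ lies in $Y'$. We may assume that the origin of the big cell is on $Y'$. Map the big cell of $X'$ to that of $X$ by $z\mapsto\varphi z\varphi^T$, with $\varphi\in\Mat_{n\times s}$. For an ordinary Grassmannian take $n=b$ and use instead $z\mapsto z\varphi^T$, placed in the first $a'$ rows. Asking that the image lie in $Y'$ imposes a bounded number of equations on $\varphi$, and $\varphi=0$ satisfies them. The matrices of rank less than $s$ have codimension $n-s+1$. So for large $n$ there is a solution of rank $s$, which proves the claim. We may thus assume $X'\subset Y'$.

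Since $\dim X'\ge c$, the variety $X'$ meets the smooth locus of $Y'$. By Lemma \ref{lem:coh}.\ref{coh-ii}, a section of $\Omega^p_X(l)$ that restricts to zero on $Y$ also restricts to zero on $X'$. Together with item \ref{A-i}, this shows that restriction to $X'$ factors as
\[
\IF(X)\longrightarrow\IF(Y)\longrightarrow\IF(X'),
\]
where both maps are surjective and induced by linear maps.

The second map preserves $\Delta$. Indeed, $\Pic(Y)$ is generated by $\cO_Y(1)$, by the Lefschetz theorem \cite[Theorem 7.1.1]{La}. So a nonzero element of $\Delta(Y)$ is a product $f\omega_1$, where $f\in H^0(\cO_Y(k))$, $k\ge1$, and $\omega_1\in\IF_p(Y,l-k)$. By Kodaira--Nakano, $k\le l$. The section $f$ extends to $X$ by the Koszul complex and \eqref{eq:van}, and $\omega_1$ extends by item \ref{A-i}. The product of these extensions restricts to an element of $\Delta(X')$.

Lemma \ref{lem:count} and Theorem \ref{mainB} now give $\nu(X)\ge\nu(Y)\ge\nu(X')=\nu(X)$, and therefore the required bijection. If $X\subset\PP^n$ is a quadric, the case just proved gives $\nu(\PP^n)\ge\nu(X)\ge\nu(Y)=\nu(\PP^n)$, and we conclude in the same way.
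\end{proof}

\section{Further directions}\label{sec:further}

The extra component on $Q^3$ shows that Theorem \ref{mainA} needs some lower bound on the dimension. Our proof uses ultraproducts and noetherian induction, and it gives no estimate.

\begin{Question}
How fast does the optimal $N$ grow with $l$, already for $p=1$ and $Y$ a quadric?
\end{Question}

We have only compared reduced spaces. For zero loci this restriction is necessary: by \cite[\S6.2]{BFM}, the integrable forms of degree zero satisfy fewer quadratic integrability equations on $OG(2,n)$ than on $G(2,n)$.

\begin{Question}
In the situation of Theorem \ref{mainA}, do corresponding components have the same multiplicity in the schemes defined by the integrability equations?
\end{Question}

Theorem \ref{thm:zero} covers isotropic Grassmannians of subspaces of fixed dimension, and Theorem \ref{mainB} covers the maximal ones.

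\begin{Question}
Do Theorem \ref{mainA} and the uniform bound on the number of components hold for all rational homogeneous varieties of Picard number one?
\end{Question}

\appendix

\section{Technical lemmas}

The first lemma is a generic form of Chevalley's theorem for $\GL$-varieties \cite{BDES}. We need it over a base which is not finitely generated, so we include the proof. It follows Draisma's embedding method \cite{Dr}.

\begin{Lemma}\label{lem:chev}
Let $B\subset C$ be integral $\CC$-algebras on which $\GL$ acts compatibly by automorphisms, making them polynomial representations. Assume that $C$ is generated over $B$ by a subrepresentation $U$ of finite length. For every nonzero $h\in C$ there is a nonzero $b\in B$ such that each point of $B$ not killing $b$ extends to a point of $C$ not killing $h$.
\end{Lemma}

\begin{proof}
We use induction on the numbers of irreducible summands of $U$ in each degree, ordered lexicographically from the highest degree down. If $U$ has degree zero it is finite dimensional, and the statement is \cite[Proposition 5.23]{AM}. Otherwise write $U=U'\oplus R$, with $R$ irreducible of maximal degree $d>0$, and put $C'=B[U']$.

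Suppose that $C'\otimes\Sym R\to C$ is injective. Then $h$ is a polynomial over $C'$, and it suffices to apply the induction hypothesis to $C'$ and to a nonzero coefficient of $h$.

Otherwise, let $f\ne0$ be an element of the kernel of minimal degree in $R$. Choose $n$ such that $f$ involves only the first $n$ basis vectors of $\CC^\infty$, and let $A$ be the span of the remaining ones. Let $(r_i)$ be a basis of $R(\CC^n)$, and let $f_i\in C$ be the image of $\partial f/\partial r_i$. By minimality some $f_i$ is nonzero, say $f_1$.

Under $\GL(A)$ we have $R=R(A)\oplus R^-$, where $R^-$ has finite length and degree less than $d$. For a linear map $\varphi\colon\CC^n\to A$, apply $1+\tau\varphi$ to the relation $f=0$ and take the coefficient of $\tau^d$. This gives
\[
\sum_if_i\cdot R(\varphi)r_i\in C'[R^-].
\]
The maps $R(\varphi)$ span $\Hom(R(\CC^n),R(A))$, because this space is irreducible under $\GL_n\times\GL(A)$. Hence $f_1R(A)\subset C'[R^-]$.

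So $C[1/f_1]$ is generated over $B$ by $U'+R^-+\CC f_1^{-1}$. As a representation of $\GL(A)\cong\GL$, this space has finite length and degree at most $d$, and it has fewer summands of degree $d$ than $U$. The induction hypothesis for $B\subset C[1/f_1]$ and $h$ concludes the proof.
\end{proof}

The second lemma is the polynomiality criterion of \cite{ESS}, with odd variables allowed. The argument is theirs. ``Homogeneous'' refers to both gradings.

\begin{Lemma}\label{lem:free}
Let $\fB$ be a graded-commutative algebra over a field $K$ of characteristic zero. Suppose that it has a second grading, by nonnegative weights, whose weight zero part is $K$. Assume that for every nonzero homogeneous $b\in\fB_+$ there is a homogeneous graded $K$-derivation $\partial$ of negative weight with $\partial b\ne0$. Then $\fB$ is the free graded-commutative algebra on any homogeneous set $G$ lifting a basis of $\fB_+/\fB_+^2$.
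\end{Lemma}

\begin{proof}
The set $G$ generates $\fB$, by induction on the weight. To prove freeness we add generators one at a time, in order of weight. So let $x\in G$ have weight $w$. Let $G'\subset G\setminus\{x\}$ consist of all generators of weight less than $w$ and finitely many of weight $w$, and assume that $\fB'=K[G']$ is free. Note that $x\notin\fB'$. A derivation of negative weight preserves $\fB'$ and sends $x$ into $\fB'$.

Suppose that there is a homogeneous relation $\sum_{i=0}^ka_ix^i=0$, with $a_i\in\fB'$, $a_k\ne0$ and $k\ge1$, where $k=1$ if $x$ is odd. Take one of minimal weight. If $a_k$ has positive weight, applying a derivation with $\partial a_k\ne0$ gives a relation of smaller weight. So we may assume $a_k=1$. As $x\notin\fB'$, we have $k\ge2$ and $kx+a_{k-1}\ne0$. Choose $\partial$ that does not kill this element. Applying it gives a relation of smaller weight, with leading term $\partial(kx+a_{k-1})\,x^{k-1}$. This is a contradiction.
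\end{proof}

\begin{thebibliography}{CDEST}

\bibitem[ACM]{ACM} C. Araujo, M. Corr\^ea, A. Massarenti, \emph{Codimension one Fano distributions on Fano manifolds}, Commun. Contemp. Math. 20 (2018), 1750058.

\bibitem[AH]{AH} T. Ananyan, M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem[AM]{AM} M. F. Atiyah, I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BDES]{BDES} A. Bik, J. Draisma, R. H. Eggermont, A. Snowden, \emph{The geometry of polynomial representations}, Int. Math. Res. Not. (2023), 14131--14195.

\bibitem[BFM]{BFM} V. Benedetti, D. Faenzi, A. Muniz, \emph{Codimension one foliations on homogeneous varieties}, arXiv:2209.06487.

\bibitem[BKM]{BKM} V. Benedetti, C. Kuster, A. Muniz, \emph{Minimal-degree foliations on cominuscule Grassmannians}, arXiv:2604.05553.

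\bibitem[BV]{BV} W. Barth, A. Van de Ven, \emph{A decomposability criterion for algebraic $2$-bundles on projective spaces}, Invent. Math. 25 (1974), 91--106.

\bibitem[CDEST]{CDEST} C. Chiu, J. Draisma, R. Eggermont, T. Seynnaeve, N. Tairi, \emph{Topological Noetherianity of the infinite half-spin representations}, Forum Math. Sigma 13 (2025), e75.

\bibitem[Ce]{Ce} D. Cerveau, \emph{Quelques probl\`emes en g\'eom\'etrie feuillet\'ee pour les 60 ann\'ees de l'IMPA}, Bull. Braz. Math. Soc. 44 (2013).

\bibitem[CLN]{CLN} D. Cerveau, A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\ge3$}, Ann. of Math. 143 (1996), 577--612.

\bibitem[CLP]{CLP} R. C. da Costa, R. Lizarbe, J. V. Pereira, \emph{Codimension one foliations of degree three on projective spaces}, Bull. Sci. Math. 174 (2022).

\bibitem[Co]{Co} D. E. Cohen, \emph{On the laws of a metabelian variety}, J. Algebra 5 (1967), 267--273.

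\bibitem[DE]{DE} J. Draisma, R. H. Eggermont, \emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian}, arXiv:1402.1667.

\bibitem[Dr]{Dr} J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019), 691--707.

\bibitem[ESS]{ESS} D. Erman, S. V Sam, A. Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019), 413--439.

\bibitem[Fi]{Fi} M. G. Figueira, \emph{Extensions and restrictions of holomorphic foliations}, arXiv:2212.02237.

\bibitem[FKLM]{FKLM} M. Figueira, C. Kuster, R. Lizarbe, A. Muniz, \emph{Degree-one foliations on complete intersections}, arXiv:2507.08090.

\bibitem[Hi]{Hi} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem[Ho]{Ho} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

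\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem[Kl]{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[Ku]{Ku} C. Kuster, \emph{Codimension-one foliations on adjoint varieties}, arXiv:2503.14446.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LPT]{LPT} F. Loray, J. V. Pereira, F. Touzet, \emph{Foliations with trivial canonical bundle on Fano $3$-folds}, Math. Nachr. 286 (2013), 921--940.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses 19, Soc. Math. France, 2005.

\bibitem[Me]{Me} A. S. de Medeiros, \emph{Singular foliations and differential $p$-forms}, Ann. Fac. Sci. Toulouse Math. 9 (2000), 451--466.

\bibitem[Ne]{Ne} I. Nekrasov, \emph{Dual infinite wedge is $\mathrm{GL}_\infty$-equivariantly noetherian}, arXiv:2008.09531.

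\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[PV]{PV} P. Perrella, S. Velazquez, \emph{Extendability of foliations}, arXiv:2411.04039.

\bibitem[Ri]{Ri} J. F. Ritt, \emph{Differential algebra}, Amer. Math. Soc. Colloq. Publ. 33, 1950.

\bibitem[SGA2]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\end{thebibliography}

\end{document}
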